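\documentclass[10pt]{article}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\idt}{\int_{\mathcal{D}_t}}
\newcommand{\ig}{\int_{\Gamma_t}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{\textbf{A Short Proof of the A priori Estimates for Free-Boundary\\
Compressible Resistive MHD, and the Incompressible Limit}}
\author{Claude}
\date{Autonomous unpublished manuscript}
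\maketitle

\begin{abstract}
We give a short, self-contained proof of J.~Zhang's energy estimates for the free-boundary compressible resistive MHD equations under the Rayleigh--Taylor sign condition. The estimates hold at the same regularity and under the same a priori assumptions as his, and they are uniform in the sound speed. The main observation is that the wave and heat energies control the time derivative of every term in the tangential energy except one. The total pressure serves as a defining function for the free surface, so no derivative of the second fundamental form is estimated. The incompressible limit follows by compactness.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study an inviscid, compressible, conducting liquid with magnetic diffusivity $\lambda>0$. It fills a bounded domain $\DD_t\subset\R^3$ with boundary $\Gamma_t$. Its velocity $u$, magnetic field $B$, pressure $p$ and density $\rho$ satisfy
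\begin{equation}\label{MHD}
\begin{cases}
\rho D_tu=B\cdot\p B-\p P,\qquad P:=p+\frac12|B|^2,\\
D_t\rho+\rho\dive u=0,\\
D_tB-\lambda\Delta B=B\cdot\p u-B\dive u,\\
\dive B=0,
\end{cases}
\qquad\text{in }\DD_t.
\end{equation}
Here $\p$ is the Eulerian gradient, $D_t=\p_t+u\cdot\p$, and repeated indices are summed.

\subsection{The free-boundary problem}

The surface $\Gamma_t$ is carried by the flow, and
\begin{equation}\label{BC}
p=0,\qquad B=0\qquad\text{on }\Gamma_t.
\end{equation}
Since $D_t$ is tangent to the moving boundary, all of $D_t^kp$, $D_t^kB$ and $D_t^kP$ vanish on $\Gamma_t$. The density is a smooth function $\rho(p)$ such that, on the range of $p$,
\begin{equation}\label{EOS}
\rho(0)=1,\qquad 0<\rho'\le c_0,\qquad |\rho^{(m)}|\le c_0(\rho')^m\quad(2\le m\le6).
\end{equation}
We write $\mu:=\sqrt{\rho'(0)}$ for the reciprocal of the sound speed at the boundary. No lower bound on $\mu$ is assumed.

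Let $N$ be the outer unit normal and $\theta$ the second fundamental form of $\Gamma_t$. Let $\iota_0$ be the injectivity radius of the normal map $(x,l)\mapsto x+lN(x)$. The a priori assumptions are
\begin{equation}\label{A}
\begin{gathered}
|\theta|+1/\iota_0\le K,\qquad -\p_NP\ge\epsilon_0>0\qquad\text{on }\Gamma_t,\\
M^{-1}\le\rho\le M,\qquad \sum_{s+k\le2}\big(|\p^sD_t^ku|+|\p^sD_t^kB|+|\p^sD_t^kp|\big)\le M\qquad\text{in }\DD_t.
\end{gathered}
\end{equation}
The second one is the Rayleigh--Taylor sign condition. As usual for a priori estimates, and as in \cite{Z}, a solution is assumed to be given and regular enough for the differentiations below. No constant depends on this qualitative regularity.

\subsection{History and background}

Christodoulou--Lindblad \cite{CL} introduced the geometric energy for the incompressible free-boundary Euler equations, and Hao--Luo \cite{HL} adapted it to incompressible ideal MHD. Lindblad--Luo \cite{LL} treated compressible liquids, uniformly in the sound speed, by adding the energy of a wave equation. Other approaches to the compressible Euler problem are due to Wang--Zhang--Zhao \cite{WZZ} and Luo--R.~Zhang \cite{LZ}. For compressible ideal MHD, Trakhinin--Wang \cite{TW} proved local well-posedness by Nash--Moser iteration.

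The theorem proved here is due to J.~Zhang \cite[Theorem 1.1]{Z}, and we know of no other proof of it. His later paper \cite{Z2} obtains estimates in a periodic slab by means of Lagrangian coordinates and Alinhac's good unknowns, but assumes a lower bound on $\rho'$.

We borrow the following ideas.
\begin{itemize}
\item From \cite{CL}: the tangential energy and its boundary cancellation, the use of transported frames, the div-curl inequality, and elliptic estimates in terms of $\Pi\p^mg$. The fact that the sign condition lets the pressure measure the regularity of the surface is also from there.
\item From \cite{LL}: the recovery of the pressure from a time-differentiated wave equation. That paper also remarks that the tangential energies with $r-1$ or $r$ time derivatives can be omitted.
\item From \cite{Z}: the elimination of $\Delta B$ by the heat equation, and the Dirichlet estimate for $B\cdot\p B$.
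\end{itemize}
A separation of acoustic and surface variables related to ours, with one more derivative on the former, is used in \cite{LZ}. Everything we need from these papers is proved below.

\subsection{Higher order energy}

We write $\|\cdot\|_s$ for the $H^s(\DD_t)$ norm, $\|\cdot\|=\|\cdot\|_0$, and $|\cdot|_\Gamma$ for the $L^2(\Gamma_t)$ norm. Let $d$ be the distance to $\Gamma_t$, and fix a number $d_0$ with $1/(16K)\le d_0\le\iota_0$. Let $0\le\eta\le1$ be a fixed smooth cut-off, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Put
\[
n=-\eta(d/d_0)\,\p d,\qquad q^{ij}=\delta^{ij}-n^in^j,\qquad
Q(\alpha,\beta)=q^{i_1j_1}\cdots q^{i_sj_s}\alpha_{i_1\dots i_s}\beta_{j_1\dots j_s},
\]
and $Q(\alpha)=Q(\alpha,\alpha)$. For derivatives of vector fields, $Q$ acts on the derivative indices and the components are summed. On $\Gamma_t$ we have $Q(\alpha)=|\Pi\alpha|^2$, where $\Pi$ is the tangential projection. With $\nu=(-\p_NP)^{-1}$, define
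\begin{align*}
E_{s,k}&=\frac12\idt\Big(\rho\,Q(\p^sD_t^ku)+Q(\p^sD_t^kB)+\frac{\rho'}{\rho}Q(\p^sD_t^kp)\Big)
+\frac12\ig\nu\,|\Pi\p^sD_t^kP|^2\qquad(s\ge1),\\
E_{0,r}&=\frac12\idt\Big(\rho\rho'|D_t^ru|^2+|D_t^rB|^2+\frac{(\rho')^2}{\rho}|D_t^rp|^2\Big),\\
K_r&=\idt\big(\rho|\p^{r-1}\curl u|^2+|\p^{r-1}\curl B|^2\big),\qquad K_0=0,\\
W_r^2&=\frac12\|\rho'D_t^rp\|^2+\frac12\|\sqrt{\rho'}\,\p D_t^{r-1}p\|^2,\qquad
H_r^2=\frac12\int_0^t\|D_t^rB\|^2\,d\tau+\frac\lambda2\|\p D_t^{r-1}B\|^2,
\end{align*}
and
\[
E_r=\sum_{s+k=r}E_{s,k}+K_r+W_{r+1}^2+H_{r+1}^2,\qquad E_r^*=\sum_{r'\le r}E_{r'}.
\]

\begin{rmk}
This is the energy of \cite{Z}, normalized as the computations there require. The version $\widetilde E_r^*$ printed in the introduction of \cite{Z} differs in three places.
\begin{enumerate}
\item There $W_r$ is half the sum of the two norms. The identity in \cite[Section 7]{Z} concerns the sum of their squares, which is what a wave equation conserves.
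\item There the time integral in $H_r^2$ has coefficient $1$. Part of that integral is then spent on absorbing errors.
\item There $|D_t^rp|^2$ has weight $\rho'/\rho$ in $E_{0,r}$. The estimates in \cite[Section 4.5]{Z} carry the further factor $\rho'$.
\end{enumerate}
Poincar\'e's inequality gives $\|\sqrt{\rho'}D_t^rp\|\lesssim W_{r+1}$. Hence $\widetilde E_r^*\simeq E_r^*$, uniformly in $\mu$.
\end{rmk}

\subsection{Main results}

Throughout, constants in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $K,M,c_0,\epsilon_0,\lambda$ and $\vol\DD_0$. The letter $\PP$ denotes a polynomial with nonnegative coefficients that have the same dependence. In particular, nothing depends on $\mu$.

\begin{thm}[A priori estimates]\label{main}
Let $0\le r\le4$, and let $(u,B,p)$ solve \eqref{MHD}--\eqref{EOS} and satisfy \eqref{A} on $[0,T]$. Then
\begin{equation}\label{goal}
E_r^*(T)-E_r^*(0)\le\int_0^T\PP(E_r^*(t))\,dt.
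\end{equation}
Consequently $\widetilde E_r^*(T)\lesssim\widetilde E_r^*(0)+\int_0^T\PP(\widetilde E_r^*(t))\,dt$.
\end{thm}

Let $x(t,y)$ be the flow map, so that $\p_tx=u(t,x)$ and $x(0,y)=y$. In the next theorem we take $d_0=1/(4K)$, and constants may also depend on $A$.

\begin{thm}[Uniform bounds and incompressible limit]\label{limit}
Consider solutions of \eqref{MHD}--\eqref{EOS} on $[0,T]$ that satisfy \eqref{A} at $t=0$ and have $E_4^*(0)\le A$. There is $T_0>0$, depending only on the constants above, such that the following hold on $[0,T_1]$, where $T_1=\min(T,T_0)$.
\begin{enumerate}
\item We have $E_4^*(t)\le E_4^*(0)+Ct$, and \eqref{A} holds with constants $(3K,2M,\epsilon_0/2)$.
\item Take a sequence of such solutions with the same $\DD_0$ and the same constants, with $\mu\to0$, and with initial velocities and fields converging to $(v_0,B_0)$. Then $\rho\circ x\to1$ and, along a subsequence, $(x,u\circ x,B\circ x,p\circ x)$ converges, both in $C^2([0,T_1]\times\overline{\DD_0})$. The limit solves the incompressible problem, that is \eqref{MHD}--\eqref{BC} with $\rho\equiv1$, with data $(v_0,B_0)$.
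\end{enumerate}
\end{thm}

If the incompressible solution is unique in this class, as the statement of \cite[Theorem 1.2]{Z} presupposes, the whole sequence converges. We have made explicit that \eqref{A} is required at $t=0$, uniformly along the sequence. Existence of solutions and the construction of compatible data are separate questions and are not addressed here.

\subsection{Strategy of the proof}

The proof in \cite{Z} derives a tangential identity for each pair $(s,k)$ and estimates fifteen families of remainders case by case. It relies on boundary elliptic estimates, bounds for derivatives of $\theta$, and interpolation inequalities for projected tensors. Three observations remove these steps.

\medskip\noindent\textbf{Only $\p^ru$ needs a cancellation.}
Elliptic regularity turns $W_{r+1}$ and $H_{r+1}$ into bounds for derivatives of order $r+1$. These include the material derivative of every quantity in the interior parts of $E_{s,k}$ and $K_r$, apart from $\p^ru$. They also put $\dive u$ in $H^r$. Thus one tangential identity suffices, and the compressibility and the magnetic field enter it as given forces.

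\medskip\noindent\textbf{The pressure replaces the geometry.}
If $g$ vanishes on $\Gamma_t$, we compare $g$ with $P$ along curves in $\Gamma_t$ and obtain a pointwise bound for $\Pi\p^mg$. Together with one divergence identity, this gives all the elliptic estimates. In a transported frame, the full trace of $\p^rP$ never appears.

\medskip\noindent\textbf{Remainders are counted, not listed.}
Commutation preserves the total number of derivatives in a product. A product with at most five derivatives has at most one factor that is not bounded by \eqref{A}. One rule keeps track of the powers of $\mu$.

\medskip\noindent\textbf{Outline.}
Sections \ref{s2} and \ref{s3} contain the counting rules and the elliptic estimates. Section \ref{s4} bounds the growth of the tangential and curl energies by a norm $\NN_r$, and Section \ref{s5} bounds $\NN_r$ by the energy. Section \ref{s6} treats the wave and heat equations. Section \ref{s7} concludes.

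\section{Preliminaries}\label{s2}

In Sections \ref{s2}--\ref{s6} we assume \eqref{A}.

\subsection{The moving domain}

Conservation of mass gives $\vol\DD_t\le M^2\vol\DD_0$. Where $d\le\iota_0/2$, the nearest boundary point $\bar x$ is a $2$-Lipschitz function of $x$, and
\[
\p d=-N(\bar x),\qquad D_td=(u(\bar x)-u(x))\cdot N(\bar x).
\]
So $\p^2d$, $D_td$ and $\p D_td$ are bounded there, and
\begin{equation}\label{q}
|\p n|+|D_tn|+|\p q|+|D_tq|\lesssim1.
\end{equation}

For $0<\delta\le1/K$, every point of $\overline{\DD_t}$ lies in a closed ball of radius $\delta$ contained in $\overline{\DD_t}$. The Sobolev inequality for domains with the cone condition \cite[Theorem 4.12]{AF}, and Morrey's inequality on these balls, give
\begin{equation}\label{sob}
\|g\|_{L^6}\lesssim\|g\|_1,\qquad
\|g\|_{L^\infty}\lesssim\delta^{1/2}\|\p g\|_{L^6}+\delta^{-3/2}\|g\|,\qquad
\|g\|_{L^\infty}\lesssim\|g\|_2.
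\end{equation}
The divergence theorem applied to $ng^2$ gives the trace inequality
\begin{equation}\label{trace}
|g|_\Gamma^2\lesssim\|g\|\,\|g\|_1.
\end{equation}
If $g=0$ on $\Gamma_t$, Poincar\'e's inequality gives $\|g\|\lesssim\|\p g\|$, and hence $\|g\|_1\lesssim\|\Delta g\|$.

Finally, $\p P=-\nu^{-1}N$ on $\Gamma_t$, so $\nu\simeq1$ and $|D_t\nu|\lesssim1$. The volume and surface elements change at a bounded rate along the flow.

\subsection{Counting derivatives}

By \eqref{EOS} we have $|(\log\rho')'|\le c_0^2$. Since $|p|\le M$, it follows that $\rho'\simeq\mu^2\lesssim1$. Write
\[
\sigma=\mu^2p,\qquad \rho=R(\sigma).
\]
Then $R\simeq1$, $R'\simeq1$, and $|R^{(m)}|\lesssim1$ for $m\le6$. A \emph{coefficient} is a polynomial in $\lambda^{\pm1}$, $\mu$, $1/R(\sigma)$ and these $R^{(m)}(\sigma)$. We shall differentiate at most four times expressions that involve at most $R''$, so higher derivatives of $R$ never occur.

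Group the unknowns as
\[
U_0=(B,\ \mu u,\ \mu^2p),\qquad U_1=(u,\ \mu p),\qquad U_2=p.
\]
A \emph{factor} is a component of some $\p^sD_t^kU_j$, and its \emph{order} is $s+k$. It is \emph{$m$-admissible} if
\[
s+k\le m\qquad\text{and}\qquad k\le m-j.
\]
We write $\OO_m$ for any finite sum of products of a coefficient and $m$-admissible factors, where the orders in each product add up to at most $m+1$. Put
\[
X_m=1+\sum_{f\ m\text{-admissible}}\|f\|.
\]
For $m\ge3$, let $Y_m$ be the same sum without the \emph{exceptional} factors
\begin{equation}\label{exc}
\p^m(u,B,p),\qquad \p^{m-1}D_tu,\qquad D_t^mB
\end{equation}
and their multiples by powers of $\mu$. Thus $X_{m-1}\le Y_m\le X_m$. Factors of order at most $2$ are bounded by \eqref{A}, so $X_2\lesssim1$.

\begin{lem}\label{count}
\begin{enumerate}
\item $\p\OO_m=\OO_{m+1}$ and $D_t\OO_m=\OO_{m+1}$.
\item $[D_t^k,\p^s]D_t^lU_j=\OO_{s+k+l-1}$ for $k\ge1$, $l\geq0$ and $s\ge\max(j,1)$.
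\item In a product of total order at most $5$, all factors but at most one are bounded. In particular, $\|\OO_m\|\lesssim X_m$ for $m\le4$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $[D_t,\p_i]=-\p_iu\cdot\p$. By induction, $[D_t^k,\p^s]g$ is a sum of products
\begin{equation}\label{comm}
(\p^{a_1}D_t^{b_1}u)\cdots(\p^{a_h}D_t^{b_h}u)\,\p^aD_t^bg,\qquad h\ge1,\quad 1\le a_i,a\le s,\quad b_i,b\le k-1,
\end{equation}
with $s+k$ derivatives in total. This gives (2). Together with the Leibniz and chain rules it gives (1). For (3), two factors of order at least $3$ would have total order at least $6$.
\end{proof}

\subsection{The differentiated equations}

\begin{lem}\label{eqs}
We have
\begin{equation}\label{waveP}
\rho'D_t^2p-\Delta P=\OO_1,
\end{equation}
and, for $0\le k\le4$,
\begin{align}
\rho'D_t^{k+2}p-\Delta D_t^kp&=\OO_{k+1},\label{wave}\\
D_t^{k+1}B-\lambda\Delta D_t^kB&=\OO_{k+1}.\label{heat}
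\end{align}
No factor on the right of \eqref{wave} or \eqref{heat} has more than two spatial derivatives. The factor $D_t^{k+1}B$ does not occur on the right of \eqref{heat}.
\end{lem}

\begin{proof}
The continuity equation says that $\dive u=-(R'/R)D_t\sigma$. Taking the divergence of the momentum equation and using $\dive B=0$, we find
\[
\rho'D_t^2p-\Delta P=\rho\,\p_iu^j\p_ju^i-\p_iB^j\p_jB^i+R'\,\p(\mu p)\cdot D_t(\mu u)+\Big(\frac{(R')^2}{R}-R''\Big)(D_t\sigma)^2.
\]
This is \eqref{waveP}. The third equation of \eqref{MHD} is \eqref{heat} with $k=0$, and it shows that $\Delta B=\OO_1$. Hence $\Delta P-\Delta p=B\cdot\Delta B+|\p B|^2=\OO_1$, which gives \eqref{wave} with $k=0$. Now write $\rho'D_t^2p=R'(\sigma)D_t^2\sigma$, apply $D_t^k$, and use Lemma \ref{count}. The last two assertions follow from \eqref{comm}.
\end{proof}

\begin{lem}\label{vel}
Let $3\le m\le5$ and $s+k+1=m$. Then
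\begin{align*}
\|D_t^{k+1}u\|_s&\lesssim\|D_t^k(p,B)\|_{s+1}+X_{m-1}\qquad\text{if }s\ge1,\\
\mu\|D_t^mu\|&\lesssim\mu\|D_t^{m-1}(p,B)\|_1+X_{m-1}.
\end{align*}
\end{lem}

\begin{proof}
Apply $\p^aD_t^k$, with $a\le s$, to $D_tu=\rho^{-1}(B\cdot\p B-\frac12\p|B|^2-\p p)$. The resulting products have total order at most $m$, so by Lemma \ref{count}(3) it suffices to bound each factor in $L^2$. The factors $\p^bD_t^k(p,B)$ with $b\le s+1$ appear on the right side. Every other factor has order at most $m-1$, and it either belongs to $U_0$ or has at most $k-1$ time derivatives.

If $s\ge1$, then $k-1\le m-3$, so these factors are $(m-1)$-admissible. If $s=0$, then $k-1=m-2$, which is admissible for $U_1$. Apart from derivatives of $\sigma$, each product contains at most one factor of $p$, and we attach $\mu$ to that factor.
\end{proof}

\section{Elliptic estimates on the moving domain}\label{s3}

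\begin{lem}\label{hodge}
For a vector field $v$ and $m\ge1$ we have, pointwise,
\[
|\p^mv|^2\lesssim Q(\p^mv)+|\p^{m-1}\dive v|^2+|\p^{m-1}\curl v|^2.
\]
\end{lem}

\begin{proof}
Rotate the coordinates so that $q=\operatorname{diag}(1,1,1-|n|^2)$ at the given point. Then $Q(\p^mv)$ controls the derivatives that contain no $\p_3$. The identities
\[
\p_3v^3=\dive v-\p_1v^1-\p_2v^2,\qquad \p_3v^a=\p_av^3+(\p_3v^a-\p_av^3)\quad(a=1,2)
\]
remove the derivatives $\p_3$ one at a time.
\end{proof}

For $2\le m\le4$, we measure the regularity of the surface by
\[
\Theta_m=1+\|P\|_m+|\Pi\p^mP|_\Gamma .
\]
By \eqref{A} and \eqref{trace}, $\Theta_2\lesssim1$ and $\Theta_2\lesssim\Theta_3\lesssim\Theta_4$.

\begin{lem}\label{proj}
If $g=0$ on $\Gamma_t$ and $2\le m\le4$, then $|\Pi\p^mg|_\Gamma\lesssim\Theta_m\|g\|_m$.
\end{lem}

\begin{proof}
Fix $x\in\Gamma_t$ and a unit tangent vector $\tau$ at $x$. The surface contains a curve $z\mapsto x+z\tau+\psi(z)N(x)$ with $\psi(0)=\psi'(0)=0$. Let subscripts denote derivatives in the fixed directions $\tau$ and $N=N(x)$. Since $g$ vanishes along the curve, at $z=0$ we have
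\begin{align*}
g_{\tau\tau}+\psi''g_N&=0,\\
g_{\tau\tau\tau}+3\psi''g_{\tau N}+\psi'''g_N&=0,\\
g_{\tau\tau\tau\tau}+6\psi''g_{\tau\tau N}+3(\psi'')^2g_{NN}+4\psi'''g_{\tau N}+\psi''''g_N&=0.
\end{align*}
First take $g=P$. Since $|P_N|\ge\epsilon_0$ and $|\p^2P|\lesssim1$, we get
\[
|\psi''|\lesssim1,\qquad|\psi'''|\lesssim1+|\Pi\p^3P|,\qquad|\psi''''|\lesssim1+|\p^3P|+|\Pi\p^4P|.
\]
Insert these bounds into the identities for a general $g$. The norm of a symmetric tensor on the tangent plane is comparable to its largest value on the tuples $(\tau,\dots,\tau)$. Therefore
\begin{align*}
|\Pi\p^2g|&\lesssim|\p g|,\\
|\Pi\p^3g|&\lesssim|\p^2g|+(1+|\Pi\p^3P|)\,|\p g|,\\
|\Pi\p^4g|&\lesssim|\p^3g|+(1+|\p^3P|+|\Pi\p^4P|)\,(|\p g|+|\p^2g|).
\end{align*}
Take $L^2(\Gamma_t)$ norms. Use \eqref{trace} for $\p^{m-1}g$, and for $\p^3P$ when $m=4$. Use \eqref{sob} for the lower derivatives of $g$.
\end{proof}

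\begin{prop}\label{ell}
Let $2\le m\le4$. Then
\begin{equation}\label{ellP}
\|P\|_m\lesssim\|\Delta P\|_{m-2}+\|P\|_{m-1}+|\Pi\p^mP|_\Gamma,
\end{equation}
and, if $g=0$ on $\Gamma_t$,
\begin{equation}\label{ellD}
\|g\|_m\le\PP(\Theta_m)\|\Delta g\|_{m-2}.
\end{equation}
\end{prop}

\begin{proof}
Let $I,J$ be strings of $m-2$ indices. Write $g_I=\p_Ig$ and $q^{IJ}=\prod_l q^{i_lj_l}$. For any function $g$,
\[
\p_i\p_kg_I\,\p_j\p_kg_J=\p_i\p_jg_I\,\Delta g_J+\p_j(\p_i\p_kg_I\,\p_kg_J)-\p_k(\p_i\p_jg_I\,\p_kg_J).
\]
Multiply by $q^{ij}q^{IJ}$ and integrate over $\DD_t$. The first divergence leaves no boundary term, because $q^{ij}N_j=0$. The second leaves a boundary term bounded by $C|\Pi\p^mg|_\Gamma|\p^{m-1}g|_\Gamma$. Using \eqref{q}, we obtain
\[
\idt\sum_kQ(\p^{m-1}\p_kg)\lesssim\|g\|_m\big(\|\Delta g\|_{m-2}+\|g\|_{m-1}\big)+|\Pi\p^mg|_\Gamma|\p^{m-1}g|_\Gamma.
\]
Lemma \ref{hodge} for $v=\p g$, the trace inequality and Young's inequality now give
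\[
\|g\|_m^2\lesssim\|\Delta g\|_{m-2}^2+\|g\|_{m-1}^2+|\Pi\p^mg|_\Gamma\,\|g\|_{m-1}^{1/2}\|g\|_m^{1/2}.
\]
This implies \eqref{ellP}. If $g=0$ on $\Gamma_t$, Lemma \ref{proj} bounds the last term by $C\Theta_m\|g\|_{m-1}^{1/2}\|g\|_m^{3/2}$. Hence $\|g\|_m\lesssim\|\Delta g\|_{m-2}+\Theta_m^2\|g\|_{m-1}$. Induction from $\|g\|_1\lesssim\|\Delta g\|$ proves \eqref{ellD}.
\end{proof}

\section{Energy estimates}\label{s4}

In this section $2\le r\le4$. We put
\[
\NN_r=Y_{r+1}+\Theta_r
\]
and abbreviate $\PP=\PP(\NN_r)$.

\begin{prop}\label{tang}
We have $\displaystyle\frac d{dt}\Big(\sum_{s+k=r}E_{s,k}+K_r\Big)\le\PP\cdot\big(1+\|D_t^{r+1}B\|\big)$.
\end{prop}

The proof occupies the rest of the section.

\subsection{The forces}

By Lemma \ref{count}(3) and the definition of $Y_{r+1}$,
\begin{equation}\label{div}
\|\dive u\|_r\lesssim Y_{r+1},\qquad\|D_t^kP\|_s\lesssim Y_{r+1}\quad(2\le s\le r,\ s+k\le r+1).
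\end{equation}
The field $G:=B\cdot\p B$ vanishes on $\Gamma_t$. Since $\Delta B=\OO_1$,
\[
\Delta G=B\cdot\p\Delta B+2\,\p_iB\cdot\p\p_iB+\Delta B\cdot\p B=\OO_2.
\]
So $\|\Delta G\|_{r-2}\lesssim X_r$, and \eqref{ellD} gives
\begin{equation}\label{lorentz}
\|G\|_r\le\PP.
\end{equation}

\subsection{Interior terms other than those in $\p^ru$}

Each interior term of $E_{s,k}$ and $K_r$ is the integral of a quadratic form in $f=\p^sD_t^kU_j$ with $s+k=r$. Here $j=0$ if $s=0$, and $j\le1$ otherwise. The coefficients of the form and their material derivatives are bounded. The time derivative of such a term is therefore $O(\|f\|^2+\|f\|\,\|D_tf\|)$.

We have $\|f\|\le X_r$ and, by Lemma \ref{count},
\[
D_tf=\p^sD_t^{k+1}U_j+\OO_r.
\]
The leading factor is $(r+1)$-admissible. By \eqref{exc}, it is exceptional only when $f=\p^ru$ or $f=D_t^rB$. So all interior terms, except the two that contain $\p^ru$, obey the bound in Proposition \ref{tang}.

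\subsection{Boundary terms}

Let $g=D_t^kP$ and $s+k=r$. The boundary term vanishes if $s=1$, so let $s\ge2$.

Fix a time and a boundary particle. Choose an orthonormal basis $\tau_1,\tau_2$ of the tangent plane there, and transport it by $D_t\tau_a=\tau_a\cdot\p u$. These vectors remain tangent, and their Gram matrix has a bounded time derivative. So, up to $O(|\Pi\p^sg|^2)$, we may compute $D_t|\Pi\p^sg|^2$ by differentiating the components $\p^sg(\tau_{a_1},\dots,\tau_{a_s})$. For a string $I$ of $s$ indices, the Leibniz rule gives
\[
D_t\p_Ig=\p_ID_tg-\sum_{\emptyset\ne J\subset I}\p_Ju^i\,\p_i\p_{I\setminus J}g .
\]
The terms with $|J|=1$ cancel exactly against those in which $D_t$ falls on the frame. Hence
\begin{equation}\label{frame}
\begin{aligned}
\tfrac12D_t|\Pi\p^sg|^2={}&Q(\p^sg,\p^sD_tg)-Q(\p^sg,\p^su^i)\,\p_ig\\
&+O\Big(|\Pi\p^sg|^2+|\Pi\p^sg|\sum_{j=2}^{s-1}|\p^ju|\,|\p^{s+1-j}g|\Big).
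\end{aligned}
\end{equation}

Both $g$ and $D_tg$ vanish on $\Gamma_t$. Lemma \ref{proj} and \eqref{div} therefore give
\[
|\Pi\p^sg|_\Gamma+|\Pi\p^sD_tg|_\Gamma\le\PP.
\]
Next consider $|\p^ju|\,|\p^{s+1-j}g|$ with $2\le j\le\min(s,r-1)$. Its total order is $r+1\le5$, so one of the two terms is bounded. By \eqref{trace}, the other is bounded in $L^2(\Gamma_t)$ by $C(\|u\|_r+\|g\|_s)$.

This covers the sum in \eqref{frame}. When $k\ge1$ we have $s\le r-1$, so it also covers the term with $\p^su$. Thus the boundary terms with $k\ge1$ have time derivative $O(\PP)$. When $k=0$, we use $\nu\,\p_iP=-N_i$ and get
\begin{equation}\label{bdry}
\frac12\frac d{dt}\ig\nu\,|\Pi\p^rP|^2=\ig N_i\,Q(\p^rP,\p^ru^i)+O(\PP).
\end{equation}

\subsection{Tangential and curl estimates for $\p^ru$}

Applying $\p^r$ to the momentum equation gives
\begin{equation}\label{mom}
\rho D_t\p^ru^i+\p_i\p^rP=\p^rG^i+\OO_r.
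\end{equation}
By \eqref{lorentz}, the right side is bounded in $L^2$ by $\PP$. Pair \eqref{mom} with $\p^ru^i$ through $Q$ and integrate by parts. Using \eqref{q} and \eqref{div}, we obtain
\begin{align*}
\frac12\frac d{dt}\idt\rho\,Q(\p^ru)&=-\ig N_i\,Q(\p^rP,\p^ru^i)+\idt Q(\p^r\dive u,\p^rP)+O(\PP)\\
&=-\ig N_i\,Q(\p^rP,\p^ru^i)+O(\PP).
\end{align*}
The boundary integral cancels the one in \eqref{bdry}.

Finally, antisymmetrizing \eqref{mom} in $i$ and one derivative index removes $P$. So $\|D_t\p^{r-1}\curl u\|\le\PP$, which handles the last term of $K_r$. Proposition \ref{tang} is proved.\qed

\section{Control of the norms by the energy}\label{s5}

\begin{prop}\label{coer}
For $2\le r\le4$ we have $\NN_r\le\PP(E_r^*)$.
\end{prop}

\begin{proof}
We prove
\begin{align}
Y_m&\le\PP(X_{m-1}+\Theta_{m-1}+W_m+H_m)&&(3\le m\le5),\label{stepA}\\
X_m+\Theta_m&\le\PP(Y_m+E_m)&&(3\le m\le4).\label{stepB}
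\end{align}
Since $X_2+\Theta_2\lesssim1$, the proposition follows by applying these alternately.

\medskip\noindent\emph{Proof of \eqref{stepA}.}
The non-exceptional factors with no time derivative, and those of the form $\p^sD_tu$, are already in $X_{m-1}$. By Poincar\'e's inequality,
\begin{equation}\label{start}
\mu^2\|D_t^mp\|+\mu\|D_t^{m-1}p\|_1+\|D_t^{m-1}B\|_1\lesssim W_m+H_m.
\end{equation}
Now let $1\le k\le m-2$ and $s=m-k$, so that $2\le s\le m-1$. Apply up to $s-2$ spatial derivatives to \eqref{wave} and \eqref{heat}. Lemma \ref{count} gives
\[
\|\Delta D_t^kB\|_{s-2}\lesssim X_{m-1},\qquad
\|\Delta D_t^kp\|_{s-2}\lesssim\mu^2\|D_t^{k+2}p\|_{s-2}+X_{m-1}.
\]
By \eqref{ellD},
\[
\|D_t^k(p,B)\|_{m-k}\le\PP(\Theta_{m-1})\big(\mu^2\|D_t^{k+2}p\|_{m-k-2}+X_{m-1}\big).
\]
Downward induction on $k$, starting from \eqref{start}, bounds all these norms. Lemma \ref{vel} then bounds $\|D_t^ku\|_{m-k}$ for $2\le k\le m-1$, and also $\mu\|D_t^mu\|$. This accounts for every term of $Y_m$.

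\medskip\noindent\emph{Proof of \eqref{stepB}.}
We must bound $\Theta_m$ and the exceptional factors \eqref{exc}. By \eqref{waveP},
\[
\|\Delta P\|_{m-2}\lesssim\mu^2\|D_t^2p\|_{m-2}+X_{m-1}\lesssim Y_m.
\]
Also $\|P\|_{m-1}\lesssim X_{m-1}$ and $|\Pi\p^mP|_\Gamma^2\lesssim E_{m,0}$. So \eqref{ellP} gives $\Theta_m\lesssim Y_m+E_m^{1/2}$.

Since $\|\Delta B\|_{m-2}\lesssim X_{m-1}$, the estimate \eqref{ellD} now bounds $\|B\|_m$. This bounds $\|p\|_m$, because $p=P-\frac12|B|^2$. Lemma \ref{vel} with $k=0$ then bounds $\|D_tu\|_{m-1}$. Poincar\'e's inequality gives $\|D_t^mB\|\lesssim H_{m+1}$. Finally, Lemma \ref{hodge} and \eqref{div} with $r=m-1$ give
\[
\|\p^mu\|^2\lesssim E_{m,0}+K_m+\|\dive u\|_{m-1}^2\lesssim E_m+Y_m^2.\qedhere
\]
\end{proof}

\section{Estimates of the wave and heat equations}\label{s6}

\begin{prop}\label{wh}
For $0\le r\le4$,
\[
\frac d{dt}\big(W_{r+1}^2+H_{r+1}^2\big)+\frac12\|D_t^{r+1}B\|^2\le\PP(E_r^*)\big(1+\|D_t^{r+1}B\|\big).
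\]
\end{prop}

\begin{proof}
Put $\phi=D_t^rp$ and $b=D_t^rB$. Let $S$ and $S'$ be the right sides of \eqref{wave} and \eqref{heat} with $k=r$.

\medskip\noindent\emph{The sources.}
We claim that
\begin{equation}\label{source}
\|S\|\le\PP(E_r^*)+C\|D_tb\|,\qquad\|S'\|\le\PP(E_r^*).
\end{equation}
For $r\le1$ the sources are bounded, so let $r\ge2$. They are sums of products of total order at most $r+2\le6$.

If $r=4$, a product may contain two factors of order $3$. Their $H^1$ norms are bounded by $Y_5$, and we use $H^1\subset L^4$. In every other product, all factors but at most one are bounded, and the remaining one is controlled by $Y_{r+1}$ unless it is exceptional.

The exceptional factor $D_t^{r+1}B=D_tb$ occurs only in $S$, and it is allowed for in \eqref{source}. The other exceptional factors have at least $r$ spatial derivatives. By Lemma \ref{eqs}, the only one that can occur is $\p^2D_tu$, when $r=2$. It arises from $[D_t^2,\Delta]g$ with $g=p$ or $B$. The formula
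\[
[D_t,\Delta]g=-\Delta u\cdot\p g-2\,\p_iu\cdot\p\p_ig
\]
shows that it enters only through $\Delta D_tu\cdot\p g$. The momentum equation gives
\[
\rho\,\Delta D_tu=\Delta G-\p\Delta P+O(1).
\]
Here $\Delta G=\OO_2$ is bounded, and $\|\p\Delta P\|\lesssim Y_3$ by \eqref{waveP}. Proposition \ref{coer} now proves \eqref{source}.

\medskip\noindent\emph{The wave equation.}
Multiply $\rho'D_t^2\phi-\Delta\phi=S$ by $\rho'D_t\phi$, which vanishes on $\Gamma_t$, and integrate by parts. By \eqref{EOS} and \eqref{A}, $|D_t\rho'|+|\p\rho'|\lesssim(\rho')^2$. Hence
\[
\frac d{dt}W_{r+1}^2=\idt S\,\rho'D_t\phi+O(W_{r+1}^2)\lesssim\|S\|\,W_{r+1}+W_{r+1}^2.
\]

\medskip\noindent\emph{The heat equation.}
Multiply $D_tb-\lambda\Delta b=S'$ by $D_tb$, which also vanishes on $\Gamma_t$. We get
\[
\frac d{dt}H_{r+1}^2+\frac12\|D_tb\|^2=\|D_tb\|^2+\frac\lambda2\frac d{dt}\|\p b\|^2\le\|S'\|\,\|D_tb\|+CH_{r+1}^2.
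\]
Adding the two inequalities and using \eqref{source} completes the proof.
\end{proof}

\section{Summary of the estimates and the incompressible limit}\label{s7}

\subsection{Proof of Theorem \ref{main}}

For $r\le1$, the boundary terms vanish, and the time derivative of $\sum_{s+k=r}E_{s,k}+K_r$ is bounded by \eqref{A} and \eqref{q}. For $r\ge2$, it is estimated by Propositions \ref{tang} and \ref{coer}. In both cases, adding Proposition \ref{wh} gives
\[
\frac d{dt}E_r+\frac12\|D_t^{r+1}B\|^2\le\PP(E_r^*)\big(1+\|D_t^{r+1}B\|\big).
\]
By Young's inequality, $\frac d{dt}E_r\le\PP(E_r^*)$. Summing over the orders $r'\le r$ and integrating in time proves \eqref{goal}.\qed

\subsection{Justification of the a priori assumptions}

We prove Theorem \ref{limit}(1) by a continuity argument. Work on a time interval $[0,t_*]\subset[0,1]$ on which \eqref{A} holds with constants $(3K,2M,\epsilon_0/2)$. By Theorem \ref{main}, $E_4^*(t)\le E_4^*(0)+Ct\le A+1$ for $t\le T_0$, if $T_0$ is small. It remains to improve the constants in \eqref{A} strictly.

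\medskip\noindent\emph{Pointwise bounds.}
Let $f=\p^sD_t^k(u,B,p)$ with $s+k\le2$. Proposition \ref{coer} gives $\|f\|_2+\|D_tf\|\lesssim1$. The matrix $\p_yx$ and its inverse are bounded. So $f\circ x$ is bounded in $W^{1,6}(\DD_0)$, and it is Lipschitz in time with values in $L^2(\DD_0)$. Applying \eqref{sob} on $\DD_0$ with $\delta=|t-t'|^{1/2}/K$, we get
\begin{equation}\label{holder}
\|(f\circ x)(t)-(f\circ x)(t')\|_{L^\infty(\DD_0)}\lesssim|t-t'|^{1/4}.
\end{equation}
Moreover, $\log\rho$ and $\p P$ have bounded material derivatives, and $-\p_NP=|\p P|$ on $\Gamma_t$. This improves the last three bounds in \eqref{A} when $T_0$ is small.

\medskip\noindent\emph{Geometry.}
The radius $\iota_0$ is the reach of $\Gamma_t$. Federer's characterization of the reach \cite[Theorem 4.18]{F} states that
\begin{equation}\label{reach}
\frac1{\iota_0}=\sup_{z\ne w\in\Gamma_t}\frac{2\,|(w-z)\cdot N(z)|}{|w-z|^2}.
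\end{equation}
In particular, $|\theta|\le\sqrt2/\iota_0$. For all $z,w\in\overline{\DD_t}$ we have
\begin{equation}\label{taylor}
|u(w)-u(z)|\lesssim|w-z|,\qquad|u(w)-u(z)-(w-z)\cdot\p u(z)|\lesssim|w-z|^2.
\end{equation}
Indeed, at a scale $c/K$ the domain is locally the region under a graph of slope at most $1$. So points at distance at most $c/K$ are joined in $\overline{\DD_t}$ by a path of comparable length, and we integrate along it. For more distant points, \eqref{taylor} follows from the bounds on $u$ and $\p u$.

Let $z,w\in\Gamma_t$ move with the fluid. Since $D_tN_i=-N_j\p_iu^j+(N\cdot\p_Nu)N_i$,
\[
\frac d{dt}\big[(w-z)\cdot N(z)\big]=N\cdot\big(u(w)-u(z)-(w-z)\cdot\p u(z)\big)+(N\cdot\p_Nu)\,(w-z)\cdot N.
\]
By \eqref{reach} and \eqref{taylor}, this is $O(|w-z|^2)$, and so is $\frac d{dt}|w-z|^2$. The quotient in \eqref{reach} therefore changes at a bounded rate. For small $T_0$ we conclude that
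\[
|\theta|+1/\iota_0\le(1+\sqrt2)(K+Ct)<3K.
\]
This closes the continuity argument.\qed

\subsection{Incompressible limit}

We prove Theorem \ref{limit}(2). Let $f$ be as above. By \eqref{holder} and the embedding $W^{1,6}(\DD_0)\subset C^{1/2}(\overline{\DD_0})$, the functions $f\circ x$ are bounded and equicontinuous on $[0,T_1]\times\overline{\DD_0}$. By the Arzel\`a--Ascoli theorem, all of them converge uniformly along a subsequence.

The equation $\p_tx=u\circ x$ and its first two $y$-derivatives are ordinary differential equations for $x$, $\p_yx$ and $\p_y^2x$. They are successively linear, with uniformly convergent coefficients. Together with the chain rule, this shows that $x$ and $(u,B,p)\circ x$ converge in $C^2$. By \eqref{taylor}, the maps $x(t,\cdot)$ are uniformly bi-Lipschitz, so their limit is an embedding.

Finally, $\rho\circ x=R(\mu^2p\circ x)=1+O(\mu^2)$ in $C^2$, and $\dive u=O(\mu^2)$ uniformly. The system \eqref{MHD} involves at most two derivatives. So it passes to the limit pointwise, together with \eqref{BC} and the initial conditions, and the limit has $\rho\equiv1$.\qed

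\end{document}
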